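\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Eg}{\mathrm E_{\rm gs}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Diamagnetism near the percolation threshold]{Diamagnetism of superconducting networks\\ near the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
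We determine the critical exponents of the Ginzburg-Landau ground state energy on the site percolation clusters of the triangular lattice, in a weak uniform magnetic field, at and below the percolation threshold. The diamagnetic susceptibility diverges with exponent $\frac43(2-\zeta)$, where $\zeta$ is the resistance exponent of critical percolation. This is the value predicted by Rammal, Lubensky and Toulouse in 1983. At the threshold, the energy created by a field $B$ is $B^{1+\zeta/2+o(1)}$ per site. We also prove the predicted law for the upper critical field of a large critical cluster.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The functional}
We identify the triangular lattice with $\Z^2$, two sites being adjacent if their difference is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. Lengths and areas refer to these coordinates. We set
$$|x|=\max(|x_1|,|x_2|)\,,\quad Q_r(z)=\{x\in\Z^2:|x-z|\le r\}\,,\quad Q_r=Q_r(0)\,,$$
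and $\partial Q_r(z)=\{x\in\Z^2:|x-z|=\lfloor r\rfloor\}$. The Ginzburg-Landau functional of a finite set $W\subset\Z^2$ is
\begin{equation}\label{eq:GL}
\mathcal E(\psi;W)=q_B(\psi;W)+\frac\tau2\sum_{x\in W}\big(1-|\psi(x)|^2\big)^2\,,\qquad
q_B(\psi;W)=\sum_{\{x,y\}\subset W}|\nabla_B\psi(x,y)|^2\,,
\end{equation}
where:
\begin{itemize}
\item $\psi:W\to\C$ is the order parameter, and the last sum is over the edges with both ends in $W$\,;
\item $\nabla_B\psi(x,y)=\psi(y)-e^{iBA(x,y)}\psi(x)$, with $A(x,y)=\frac12\,x\wedge y=\frac12(x_1y_2-x_2y_1)$\,;
\item $B>0$ is the applied magnetic field\,;
\item $\tau\in(0,\infty]$ measures the distance to the critical temperature. If $\tau=\infty$, the potential term is replaced by the constraint $|\psi|=1$, and \eqref{eq:GL} describes an array of Josephson junctions.
\end{itemize}
The sum of $A$ along a circuit is the signed area that it encloses. As usual for thin networks, the induced field is neglected. We write $\Eg(W)=\min_\psi\mathcal E(\psi;W)$.

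The network is random. Under $\PP_p$, the sites are open independently with probability $p$, and $\om$ is the set of open sites. Its connected components are the clusters, and $\cC$ is the cluster of the origin. The percolation threshold is $p=\frac12$. The ground state energy per site is
\begin{equation}\label{eq:e}
e(p,B,\tau)=\lim_{n\to\infty}\frac{\EE_p\,\Eg(\om\cap Q_n)}{|Q_n|}\,,
\end{equation}
and, for $p<\frac12$, the diamagnetic susceptibility is
\begin{equation}\label{eq:chi}
\chi(p)=\lim_{B\to0}B^{-2}e(p,B,\tau)\,.
\end{equation}
Both limits exist, and $\chi(p)$ does not depend on $\tau$ (cf. Subsection~\ref{ss:cluster}).

\subsection{The case of a homogeneous sample}
In a planar domain, the response of a superconductor to a magnetic field is well understood (cf. the monographs \cite{FH,SS}). In the vortex phase, the energy density is of order $B$ up to a logarithm. The lowest eigenvalue of the magnetic Laplacian is also of order $B$, so the upper critical field is proportional to $\tau$. Both facts can be seen on squares whose side is the magnetic length $B^{-1/2}$. On such a square, a cut-off function has energy of order one, and so does the magnetic potential after an affine change of gauge.

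\subsection{The case of a percolating network}
Near $p=\frac12$, the clusters are fractal and carry loops of all sizes. De\,Gennes \cite{dG} raised the question of their diamagnetism in 1981. The scaling theories of Alexander \cite{Al} and of Rammal, Lubensky and Toulouse \cite{RLT} express the answer through the correlation length exponent $\nu$, the conductivity exponent $t$ and the walk dimension $d_w$. Two predictions concern us.
\begin{itemize}
\item The susceptibility behaves like $(\frac12-p)^{-\varphi}$, with
\begin{equation}\label{eq:RLT}
\varphi=2\nu-t\,.
\end{equation}
This is the relation of \cite{RLT}. It is supported by renormalization group calculations \cite{JLW,JS}. The magnetic response at the threshold is studied numerically in \cite{HR,KH}.
\item On a large critical cluster, the upper critical field behaves like $\tau^{2/d_w}$.
\end{itemize}
We know of no earlier proof of either prediction.

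The geometric exponents of the triangular lattice are known \cite{K87,LSW,SW}. In particular $\nu=\frac43$, and large critical clusters have dimension $d_f=\frac{91}{48}$. The existence of the resistance exponent is recent. It was proved by \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY}, whose work is the closest to ours and concerns $p=\frac12$ without a magnetic field. We use it through one statement. Let $S_n$ be the effective resistance in $\om$ between $0$ and $\partial Q_n$, each edge having resistance one. Let
$$\PP_{\rm IIC}=\lim_{m\to\infty}\PP_{1/2}(\,\cdot\mid 0\leftrightarrow\partial Q_m)$$
be the law of Kesten's incipient infinite cluster \cite{K86}.

\begin{thm}[{\cite[Cor.~1.3]{DMMY}}]\label{thm:DMMY}
There exists $\zeta\in[\frac34,\frac43]$ such that, for all $\ep>0$ and $N>0$,
$$\PP_{\rm IIC}\big(S_n\notin[n^{\zeta-\ep},n^{\zeta+\ep}]\big)=\mathcal O(n^{-N})\,.$$
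\end{thm}

The bounds on $\zeta$ come from \cite{MY}, and simulations give $\zeta\approx0.983$ \cite{Gr}. We put
$$d_w=d_f+\zeta<4\qquad\text{and}\qquad t=\nu\zeta\,.$$
Thus $t$ is defined by finite-size scaling: the conductance of a critical box of side $n$ is of order $n^{-t/\nu}$.

\subsection{Main results}
The energy is governed by the smallest of three lengths,
\begin{equation}\label{eq:L}
L=\min\Big\{\big(\tfrac12-p\big)^{-4/3},\ B^{-1/2},\ \big(\tau/B^2\big)^{1/(4-d_w)}\Big\}\,.
\end{equation}
The first is the correlation length and the second is the magnetic length. The third is the size above which it costs less to make a cluster normal than to let it carry the screening currents. The first is infinite if $p=\frac12$, and the third if $\tau=\infty$.

\begin{thm}\label{thm:energy}{\bf[Ground state energy]}\\
For every $\ep>0$ there exists $L_0$ such that, if $0<p\le\frac12$, $B>0$, $\tau\in(0,\infty]$ and $L\ge L_0$, then
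$$B^2L^{2-\zeta-\ep}\le e(p,B,\tau)\le B^2L^{2-\zeta+\ep}\,.$$
\end{thm}

Letting $B\to0$ with $p<\frac12$ fixed, or taking $p=\frac12$, we obtain the next theorem.

\begin{thm}\label{thm:chi}{\bf[Diamagnetic exponents]}\\
As $p\uparrow\frac12$,
$$\chi(p)=\big(\tfrac12-p\big)^{-\varphi+o(1)}\,,\qquad \varphi=\tfrac43(2-\zeta)=2\nu-t\,.$$
For fixed $\tau\in(0,\infty]$, as $B\to0$,
$$e\big(\tfrac12,B,\tau\big)=B^{1+\zeta/2+o(1)}\,.$$
\end{thm}

\begin{rem}
In particular $\frac89\le\varphi\le\frac53$. The numerical value of $\zeta$ gives $\varphi\approx1.36$.
\end{rem}

Our last result concerns the transition to the normal state. Let
$$\lambda(B,W)=\min\Big\{q_B(\psi;W):\sum_{x\in W}|\psi(x)|^2=1\Big\}\,.$$
Expanding the potential term in \eqref{eq:GL}, we see that $\psi=0$ is the only minimizer if $\tau\le\lambda(B,W)$, and is not a minimizer if $\tau>\lambda(B,W)$.

\begin{thm}\label{thm:Hc2}{\bf[Upper critical field of a critical cluster]}\\
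Let $\theta\in(0,2]$ and $\ep>0$. As $n\to\infty$, uniformly for $n^{-2}\le B\le n^{-\theta}$,
$$\PP_{1/2}\Big(B^{d_w/2+\ep}\le\lambda(B,\cC)\le B^{d_w/2-\ep}\ \Big|\ 0\leftrightarrow\partial Q_n\Big)\longrightarrow1\,.$$
\end{thm}

Hence, in this range of fields, superconductivity disappears from the cluster at $B=\tau^{2/d_w+o(1)}$.

\begin{rem}
The results identify exponents, not multiplicative constants. We do not consider $p>\frac12$, and so we make no statement about the conductivity of the infinite cluster.
\end{rem}

In the continuum, estimates of this type rest on a local gauge transformation and on a local lower bound for the kinetic energy (cf. \cite[Lem.~2.5 and Prop.~2.6]{HK}). Propositions~\ref{prop:gauge} and~\ref{prop:kin} play these roles here. Counting edges in an affine gauge bounds the energy in $Q_R$ only by $CB^2R^4$. We reach $B^2R^{4-\zeta+o(1)}$ by changing the gauge at every dyadic scale, with cut-off functions adapted to the network. For the lower bound, we must show that critical resistance estimates survive up to the correlation length.

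The paper is arranged as follows. Section~\ref{sec:pre} contains the percolation estimates and the consequences of Theorem~\ref{thm:DMMY} that we need. Section~\ref{sec:res} treats resistances for $p<\frac12$. The two bounds in Theorem~\ref{thm:energy} are proved in Sections~\ref{sec:ub} and~\ref{sec:lb}, and Theorem~\ref{thm:Hc2} in Section~\ref{sec:Hc2}.

\section{Preliminaries}\label{sec:pre}

Throughout, $p\le\frac12$ and $\delta=\frac12-p$. We couple all values of $p$ by setting $\om_p=\{x:U_x\le p\}$, where the $U_x$ are independent and uniform on $[0,1]$. Circuits are simple closed paths. A family of events indexed by $R$ holds {\it with overwhelming probability} (w.o.p.) if the complements have probability $\mathcal O(R^{-N})$ for every $N$. An intersection of polynomially many translates of such events also holds w.o.p. The parameters $\ep$ and $\mu$ are small and fixed, and the main length scale is always large enough in terms of them.

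\subsection{Standard facts on percolation}
We use the Harris-FKG and van den Berg-Kesten (BK) inequalities, planar duality, and the following results. A general reference is \cite{No}.

\smallskip\noindent{\bf(P1)} (\cite{K87,SW,No}). There is a length $\xi(p)=\delta^{-4/3+o(1)}$, with $\xi(\frac12)=\infty$, below which the Russo-Seymour-Welsh (RSW) estimates hold. That is, rectangles and annuli of fixed shape contain open or closed crossings and circuits with probability bounded below. Moreover,
$$\PP_p(0\leftrightarrow\partial Q_n)\le Ce^{-cn/\xi(p)}\,.$$

\smallskip\noindent{\bf(P2)} (\cite{LSW,SW,K87,No}). At $p=\frac12$, let $\alpha_1(r,R)$, $\alpha_1^+(r,R)$ and $\alpha_4(r,R)$ be the probabilities that $Q_R\setminus Q_r$ is crossed, respectively, by an open path, by an open path in $\{x_1\ge0\}$, and by four paths which are alternately open and closed. As $s=(1+r)/R\to0$,
$$\alpha_1=s^{5/48+o(1)}\,,\qquad\alpha_1^+=s^{1/3+o(1)}\,,\qquad\alpha_4=s^{5/4+o(1)}\,.$$
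For $R\le\xi(p)$, the one-arm and four-arm probabilities under $\PP_p$ are comparable to their values at $p=\frac12$.

\smallskip\noindent{\bf(P3)} (\cite{K86,Ng,Ki}). Let $M_r$ be the number of sites of $Q_r$ connected to $\partial Q_{2r}$. For every $k$,
$$\EE_{1/2}M_r^k\le C_k\big(r^2\alpha_1(0,r)\big)^k\,.$$
Hence $M_r\le r^{d_f+\ep}$ w.o.p. By (P2) and the second moment inequality, we also have
$$\PP_p\big(M_r\ge c\,r^2\alpha_1(0,r)\big)\ge c\qquad\text{for }3r\le\xi(p)\,.$$

A {\it cut} of $Q_R(z)\setminus Q_r(z)$ is a subset of this annulus which meets every open path from $Q_r(z)$ to the complement of $Q_R(z)$.

\begin{lem}\label{lem:BK}
Let $100\le r<R$.
\begin{enumerate}
\item With probability at least $1-\alpha_1(r,R)^K$, the annulus $Q_R\setminus Q_r$ has a cut with at most $K$ sites.
\item With probability at least $1-C(R/r)^2e^{-ck}$, the box $Q_R$ contains at most $Ck(R/r)^2$ disjoint open paths of diameter at least $r$.
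\end{enumerate}
\end{lem}
\begin{proof}
Item (1) follows from Menger's theorem and the BK inequality. For (2), cover $Q_R$ by boxes of radius $r/10$. A path of diameter at least $r$ which meets one of them crosses the concentric annulus of outer radius $r/3$. By RSW and BK, this annulus has $k$ disjoint open crossings with probability at most $e^{-ck}$.
\end{proof}

\subsection{Effective resistance}
For a function $f$ we write $df(x,y)=f(y)-f(x)$ and $D(f;W)=\sum_{\{x,y\}\subset W}|df(x,y)|^2$. The effective resistance in $W$ is
$$\Res_W(x,y)=\sup\big\{|f(x)-f(y)|^2:D(f;W)\le1\big\}\,.$$
It is a metric on each connected $W$, and it decreases when $W$ grows. If $\rho\ge0$ is a function on edges, $\rho(\gamma)$ denotes its sum along a path $\gamma$, and $\|\rho\|_W$ is its $\ell^2$ norm on the edges of $W$. We need the easy half of Duffin's principle \cite{Du}.

\begin{lem}\label{lem:path}
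If $x$ and $y$ are connected in a finite set $W$, then for every $\rho$ there is a path $\gamma\subset W$ from $x$ to $y$ with $\rho(\gamma)\le\Res_W(x,y)^{1/2}\|\rho\|_W$.
\end{lem}
\begin{proof}
On the component of $x$, the $\rho$-distance to $x$ is a function $f$ with $|df|\le\rho$.
\end{proof}

\subsection{Resistances at the threshold}
Concentration estimates for critical resistances are proved in \cite{DMMY}. We derive the forms that we need from Theorem~\ref{thm:DMMY}.

\begin{lem}\label{lem:crit}
Let $p=\frac12$, $\ep>0$ and $K\in\mathbb N$. The following hold w.o.p. as $n\to\infty$.
\begin{enumerate}
\item $S_n\ge n^{\zeta-\ep}$, where $S_n=\infty$ if $0$ is not connected to $\partial Q_n$.
\item For every $S\subset Q_n$ with $|S|\le K$, every cluster $W$ of $\om\setminus S$ contained in $Q_n$, and all $x,y\in W$, we have $\Res_W(x,y)\le n^{\zeta+\ep}$.
\end{enumerate}
\end{lem}
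\begin{proof}
Let $v\in Q_{n+2}$, and let $H$ be one of the four half-planes $\{\pm(x_i-v_i)\ge0\}$. For $m\ge10n$,
\begin{equation}\label{eq:ext}
\PP_{1/2}\big(v\leftrightarrow\partial Q_m\text{ in }H\cup Q_{2n}^{\,c}\big)\ge n^{-1}\,\PP_{1/2}(0\leftrightarrow\partial Q_m)\,.
\end{equation}
Indeed, it suffices to have an open path in $H$ from $v$ to $\partial Q_{4n}$, an open circuit around $Q_{2n}$ in $Q_{4n}$, and an open crossing of $Q_m\setminus Q_{2n}$. Then \eqref{eq:ext} follows from FKG, (P1) and (P2).

The event $F=\{S_n<n^{\zeta-\ep}\}$ depends only on $Q_n$. On $F$, choose a site of $\partial Q_n$ connected to $0$ in $Q_n$, a neighbor $v$ outside $Q_n$, and a half-plane $H$ as above which is disjoint from $Q_n$. By \eqref{eq:ext}, $\PP_{1/2}(F)\le n\,\PP_{\rm IIC}(F)$. This proves (1).

For a finite set $W$, let $u(W)$ be its largest site in the lexicographic order. Consider
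$$F'=\big\{0\in\om\,,\ \cC\subset Q_n\,,\ \Res_\cC(0,u(\cC))>n^{\zeta+\ep}\big\}\,.$$
Condition on $\cC=W$. Put $u=u(W)$, $u'=u+(1,0)$, $v=u+(2,0)$ and $H=\{x_1\ge v_1\}$. The event in \eqref{eq:ext} is independent of the conditioning. If it occurs, we open $u'$, whose only neighbor in $W$ is $u$. In the new configuration, $0$ is connected to $\partial Q_m$, and every open path leaving $W$ uses the edge $\{u,u'\}$. Hence $S_{2n}\ge\Res_W(0,u)$. This modification preserves the probability of each configuration in $Q_m$ and is at most $|Q_{n+1}|$-to-one. Therefore
$$\PP_{1/2}(F')\le Cn^3\,\PP_{\rm IIC}(S_{2n}>n^{\zeta+\ep})\,.$$
We apply this around every site of $Q_n$, with $(n,\ep)$ replaced by $(2n,\ep/2)$. The triangle inequality gives (2) for $S=\emptyset$. The general case follows because there are polynomially many sets $S$, and the law of $\om\setminus S$ is at most $2^K\PP_{1/2}$.
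\end{proof}

\subsection{Cut-off functions}
For an integer $r\ge1$, let $\eta_{z,r}$ minimize $D(\eta;\om_{1/2})$ among the functions $\eta:\Z^2\to[0,1]$ which equal $1$ on $Q_r(z)$ and $0$ outside $Q_{2r}(z)$. We denote the minimum by $\Capa(z,r)$. A Lipschitz cut-off shows that $\Capa(z,r)\le C$.

\begin{prop}\label{prop:cap}
For every $\ep>0$, we have $\Capa(0,r)\le r^{-\zeta+\ep}$ w.o.p. Consequently, $\EE\Capa(0,r)\le C_\ep r^{-\zeta+\ep}$.
\end{prop}
\begin{proof}
Let $\mu=\ep/4$ and fix $N$. Cover $Q_r$ by $\mathcal O(r^{2\mu})$ boxes $Q_{r^{1-\mu}}(z)$ with $z\in Q_r$. If $K$ is large enough, then with probability $1-\mathcal O(r^{-N})$ all the annuli $Q_{r/2}(z)\setminus Q_{r^{1-\mu}}(z)$ have cuts with at most $K$ sites. Their union $S\subset Q_{3r/2}$ meets every open path from $Q_r$ to $Q_{2r}^{\,c}$.

By Lemma~\ref{lem:crit}(1), w.o.p. every $x\in Q_{3r/2}$ admits a function $h_x$ supported in $Q_{r/2}(x)$ with $h_x(x)=1$ and $D(h_x;\om_{1/2})\le Cr^{-\zeta+\mu}$. Set $\rho=\max_{x\in S}|dh_x|$. Every open path from $Q_r$ to $Q_{2r}^{\,c}$ has $\rho$-length at least $1$. Let $g$ be the $\rho$-distance to $Q_r$ along open paths, with $g=0$ on $Q_r$ and $g=\infty$ where there is no such path. Then $(1-g)_+$ is admissible, and its energy is at most $\sum_{x\in S}D(h_x;\om_{1/2})\le CKr^{-\zeta+3\mu}$.
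\end{proof}

\subsection{The energy of a cluster}\label{ss:cluster}
The difference $A(x-z,y-z)-A(x,y)$ is the gradient of a linear function. Hence $\Eg$ is translation invariant. It is superadditive on disjoint sets, and $0\le\Eg(W)\le12|W|$. So the limit in \eqref{eq:e} exists and
\begin{equation}\label{eq:e2}
e(p,B,\tau)=\sup_n\frac{\EE_p\,\Eg(\om\cap Q_n)}{|Q_n|}=\EE_p\Big[\frac{\Eg(\cC)}{|\cC|}\,;\,0\in\om\Big]\,.
\end{equation}
The second equality holds because all clusters are finite. The sites of $Q_n$ whose cluster leaves $Q_n$ then have expected number $o(n^2)$.

We also introduce
$$T(W)=\min_{\phi:W\to\R}\ \sum_{\{x,y\}\subset W}\big(A(x,y)-d\phi(x,y)\big)^2\,.$$
This quantity is translation invariant, increasing in $W$, and additive over connected components. The trial states $e^{iB\phi}$ and $0$ give
\begin{equation}\label{eq:triv}
\Eg(W)\le B^2T(W)\le3B^2|W|(\diam W)^2\,,\qquad \Eg(W)\le\tfrac\tau2|W|\,.
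\end{equation}

Fix $W$ and $\tau$, and let $B\to0$. A minimizer satisfies $|\psi|\to1$, and the argument $\vartheta(x,y)$ of $\psi(y)\overline{\psi(x)}e^{-iBA(x,y)}$ is $\mathcal O(B)$. The sum of $\vartheta+BA$ along a circuit is both $\mathcal O(B)$ and a multiple of $2\pi$, so it vanishes. Thus $\vartheta=B(d\phi-A)$ for some $\phi$, and $B^{-2}\Eg(W)\to T(W)$. For $p<\frac12$, dominated convergence and (P1) show that the limit \eqref{eq:chi} exists and equals $\EE_p[T(\cC)/|\cC|\,;\,0\in\om]$.

\section{Resistances below the threshold}\label{sec:res}

\subsection{Main statement}

\begin{thm}\label{thm:res}{\bf[Resistances below the correlation length]}\\
Let $a>\frac34$ and $\ep>0$. The following holds w.o.p. as $R\to\infty$, uniformly for $0\le\delta\le R^{-a}$. If $x$ and $y$ are connected in $\om_p\cap Q_R$, then
$$\Res_{\om_p\cap Q_{R^{1+\ep}}}(x,y)\le R^{\zeta+\ep}\,.$$
\end{thm}

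We compare $\om_p$ with $\om_{1/2}$ on boxes of an intermediate size. As in the stability arguments of Kesten \cite{K87} and Garban, Pete and Schramm \cite{GPS}, the long connections in such a box agree unless a pivotal site is switched. An induction on the scale then transfers the resistance bound.

\subsection{Stable boxes}
Fix a large integer $r$, and call a connected set {\it long} if its diameter is at least $r$. We say that $z$ is {\it stable} if the following two properties hold.
\begin{itemize}
\item[(S1)] Every path in $\om_{1/2}\cap Q_{3r}(z)$ from $Q_r(z)$ to $\partial Q_{3r}(z)$ is connected in $\om_{1/2}\cap Q_{3r}(z)$ to a long path of $\om_p\cap Q_{3r}(z)$.
\item[(S2)] If two long paths of $\om_p\cap Q_{5r}(z)$ are connected in $\om_{1/2}\cap Q_{5r}(z)$, then they are connected in $\om_p\cap Q_{5r}(z)$.
\end{itemize}

\begin{lem}\label{lem:stable}
Let $a>\frac34$. Uniformly for $\delta\le r^{-a}$, the probability that $z$ is unstable is at most $\delta\,r^{3/4+o(1)}$.
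\end{lem}
\begin{proof}
Take $z=0$, and let the percolation parameter $p'$ increase from $p$ to $\frac12$.

Suppose that (S2) fails, and put $\Pi=Q_{5r}$. The two paths become connected in $\Pi$ when a site $x$ opens, at $p'=U_x$. This site is adjacent to two distinct long clusters of $\om_{p'}\cap\Pi\setminus\{x\}$.

Suppose that (S1) fails. The offending path crosses, in the short direction, one of the four rectangles $\Pi=\{x\in Q_{3r}:\pm x_i\ge r\}$. The cluster of this crossing in $\om_{1/2}\cap\Pi$ contains no $\om_p$-crossing. It first contains an $\om_{p'}$-crossing when a site $x$ opens. The two parts into which $x$ divides that crossing are not connected in $\om_{p'}\cap\Pi\setminus\{x\}$.

In both cases, let $d$ be the minimum of $r/100$ and the distance from $x$ to the boundary of $\Pi$. In $\om_{p'}$, four alternating arms cross $Q_d(x)\setminus\{x\}$, and an open path in $\Pi$ leads from a neighbor of $x$ to distance $r/2$. If $d<r/100$, this path contains a half-plane arm from radius $2d+1$ to radius $r/4$ around a boundary site nearest to $x$. These two arm events depend on disjoint sets of sites and not on $U_x$. By (P2), and by monotonicity for the half-plane arm, their joint probability is at most
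$$r^{o(1)}(1+d)^{-5/4}\Big(\frac{1+d}{r}\Big)^{1/3}\,.$$
There are $\mathcal O(r)$ sites for each $d<r/100$, and $\mathcal O(r^2)$ other sites. The sum over $x$ is therefore at most $r^{3/4+o(1)}$. It remains to integrate over $U_x\in(p,\frac12]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}
Let $\mathcal H(a)$ be the assertion of the theorem for a given $a$ and all $\ep>0$.

\medskip
{\bf Step~1.} {\it The assertion $\mathcal H(3)$.}

Suppose first that $p=\frac12$, and let $n=\lfloor R^{1+\ep/3}\rfloor$. Given $N$, Lemma~\ref{lem:BK} provides $K$ such that $Q_n\setminus Q_R$ has a cut $S$ with $|S|\le K$, with probability $1-\mathcal O(R^{-N})$. The cluster of $x$ in $\om\setminus S$ contains $y$ and lies in $Q_n$. So Lemma~\ref{lem:crit}(2) gives the result.

If $\ep<\frac12$, the event depends on $\mathcal O(R^3)$ sites. For $\delta\le R^{-3}$, the density of $\PP_p$ with respect to $\PP_{1/2}$ on these sites is at most $(1+2\delta)^{CR^3}\le C'$. This proves $\mathcal H(3)$.

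\medskip
In the remaining steps we show that, for $a>\frac34$,
\begin{equation}\label{eq:ind}
\mathcal H(a)\ \Longrightarrow\ \mathcal H(a')\qquad\text{if}\quad\frac{8a}{4a+5}<a'<a\,.
\end{equation}
This suffices, since the iterates of $a\mapsto8a/(4a+5)$ decrease from $3$ to $\frac34$.

\medskip
{\bf Step~2.} {\it A good event.}

Suppose that $\delta\le R^{-a'}$. Let $0<\mu<\ep/20$ be small, and set
$$\Lambda=R^\mu\,,\quad r_1=\lfloor R^{a'/a}\rfloor\,,\quad r=\lfloor r_1/\Lambda^2\rfloor\,,\quad Z=r\Z^2\cap Q_{2\Lambda R}\,.$$
Note that $\delta\le r_1^{-a}$. Fix $N$. For $K$ large enough, the following properties hold with probability $1-\mathcal O(R^{-N})$.
\begin{itemize}
\item[(a)] For all $z\in Q_{2\Lambda R}$ and all $f$, the oscillation of $f$ on each cluster of $\om_p\cap Q_{r_1}(z)$ is at most
$$b_z:=\Big(\Lambda\,r_1^\zeta\,D\big(f;\om_p\cap Q_{\Lambda r_1}(z)\big)\Big)^{1/2}\,.$$
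\item[(b)] For all $z\in Z$, we have $\Capa(z,r)\le\Lambda r^{-\zeta}$, and $\om_p\cap Q_{5r}(z)$ has at most $\Lambda$ long clusters.
\item[(c)] In $\om_{1/2}$, the annuli $Q_{\Lambda R}\setminus Q_R$ and $Q_{\Lambda r}(z)\setminus Q_r(z)$, $z\in Z$, have cuts with at most $K$ sites.
\item[(d)] If $S\subset Q_{3\Lambda R}$ and $|S|\le K(K+1)$, then $\Res_W\le\Lambda^3R^\zeta$ on each cluster $W$ of $\om_{1/2}\setminus S$ contained in $Q_{3\Lambda R}$.
\item[(e)] At most $K$ points of $Z$ are unstable.
\end{itemize}
Property (a) follows from $\mathcal H(a)$. Properties (b)--(d) follow from Proposition~\ref{prop:cap} and Lemmas~\ref{lem:BK} and~\ref{lem:crit}. As for (e), Lemma~\ref{lem:stable} bounds the expected number of unstable points by
$$C(\Lambda R/r)^2\,\delta\,r^{3/4+o(1)}\le\Lambda^5R^{\,2-a'-5a'/(4a)}\le R^{-c}\,,$$
where we used \eqref{eq:ind} and took $\mu$ small. Stability of $z$ depends only on $Q_{5r}(z)$, so $Z$ splits into $121$ classes within which these events are independent. A class contains $k$ unstable points with probability at most $R^{-ck}$. This gives (e).

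\medskip
{\bf Step~3.} {\it Removing the unstable boxes.}

We work on this event. Let $S$ be the union of the cut of $Q_{\Lambda R}\setminus Q_R$ and of the cuts around the unstable points, so that $|S|\le K(K+1)$. Let $f$ satisfy $D(f;\om_p\cap Q_{3\Lambda R})\le1$. We claim that
\begin{equation}\label{eq:goal}
|f(x)-f(y)|\le C_K\Lambda^8R^{\zeta/2}\,,
\end{equation}
which proves \eqref{eq:ind}.

Take a simple path from $x$ to $y$ in $\om_p\cap Q_R$. Removing $S$ deletes at most $2|S|$ of its edges, on each of which $|df|\le1$, and leaves at most $|S|+1$ pieces. Pieces of diameter at most $r_1$ are controlled by (a). Let $\gamma$ be a piece of larger diameter. It contains a site at distance greater than $10r$ from both of its ends. So it is enough to prove
\begin{equation}\label{eq:goal2}
|f(u)-f(w)|\le\Lambda^8R^{\zeta/2}\qquad\text{for }u,w\in\gamma\text{ with }|u-w|>10r\,.
\end{equation}

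Let $W$ be the cluster of $\gamma$ in $\om_{1/2}\setminus S$. It lies in $Q_{\Lambda R}$. It meets no box $Q_r(z)$ with $z\in Z$ unstable, for otherwise it would lie in $Q_{\Lambda r}(z)$, whose diameter is less than $r_1$.

\medskip
{\bf Step~4.} {\it Following a critical path.}

Define $\rho=\sum_{z\in Z}b_z\,|d\eta_{z,r}|$. Each edge lies in $\mathcal O(\Lambda^6)$ of the boxes $Q_{\Lambda r_1}(z)$, $z\in Z$, and the supports of the cut-offs have bounded overlap. By (b),
$$\|\rho\|_W^2\le C\Lambda r^{-\zeta}\sum_{z\in Z}b_z^2\le C\Lambda^8(r_1/r)^\zeta\le\Lambda^{11}\,.$$
By (d) and Lemma~\ref{lem:path}, there is a path $\sigma=(v_0,\dots,v_m)$ in $W$ from $u$ to $w$ with $\rho(\sigma)\le\Lambda^7R^{\zeta/2}$. Let $Z(\sigma)$ be the set of $z\in Z$ such that $\sigma$ meets $Q_r(z)$. These points are stable. For each of them $\sigma$ leaves $Q_{3r}(z)$, and therefore
\begin{equation}\label{eq:sumb}
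\sum_{z\in Z(\sigma)}b_z\le\rho(\sigma)\le\Lambda^7R^{\zeta/2}\,.
\end{equation}

Let $z_i\in Z(\sigma)$ be a point of $Z$ nearest to $v_i$, so that $|z_i-z_{i+1}|\le r$. By (S1), $v_i$ is connected in $\om_{1/2}\cap Q_{3r}(z_i)$ to a long path $\gamma_i$ of $\om_p\cap Q_{3r}(z_i)$. For $i=0$ and $i=m$, we take for $\gamma_i$ a part of $\gamma$ containing $v_i$. By (S2), $\gamma_i$ and $\gamma_{i+1}$ lie in one long cluster $W_i$ of $\om_p\cap Q_{5r}(z_i)$.

Consecutive sets $W_i$ intersect, $u\in W_0$ and $w\in W_{m-1}$. After erasing repetitions from this chain, each pair $(z_i,W_i)$ occurs once. Then (a) and (b) give
$$|f(u)-f(w)|\le\Lambda\sum_{z\in Z(\sigma)}b_z\,.$$
Together with \eqref{eq:sumb}, this proves \eqref{eq:goal2} and the theorem.\qed

\section{Upper bound on the energy}\label{sec:ub}

\subsection{A gauge adapted to the network}

\begin{prop}\label{prop:gauge}
For every $\ep>0$, we have $T(\om_{1/2}\cap Q_R)\le R^{4-\zeta+\ep}$ w.o.p. Consequently, $\EE\,T(\om_p\cap Q_R)\le C_\ep R^{4-\zeta+\ep}$ for all $p\le\frac12$.
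\end{prop}
\begin{proof}
We use a dyadic telescoping sum, as in the construction of Young's integral.

\medskip
{\bf Step~1.} {\it Coordinates of small energy.}

By Proposition~\ref{prop:cap}, w.o.p.
\begin{equation}\label{eq:capall}
\Capa(z,r)\le R^{\ep/2}r^{-\zeta}\qquad\text{for all }z\in Q_{3R}\text{ and }1\le r\le R\,.
\end{equation}
For $r\le R^{\ep/4}$ this follows from the bound $\Capa\le C$. Let $2^{m-1}\le R<2^m$. We define maps $X_k:\Z^2\to\R^2$ by $X_0(x)=x$, $X_m=0$ and
$$X_k(x)=\frac{\sum_{z\in2^k\Z^2}\eta_{z,2^k}(x)\,z}{\sum_{z\in2^k\Z^2}\eta_{z,2^k}(x)}\qquad(0<k<m)\,.$$
The denominator is at least $1$, and at most $25$ of its terms are non-zero. For $0<k<m$ we thus have $|dX_k|\le C2^k\sum_z|d\eta_{z,2^k}|$, and only $\mathcal O(4^{-k}R^2)$ points $z$ contribute on $Q_R$. Using \eqref{eq:capall}, we find for all $0\le k\le m$ that
\begin{equation}\label{eq:Xk}
|X_k(x)-x|\le2^{k+1}\ \text{ on }Q_R\,,\qquad D(X_k;\om_{1/2}\cap Q_R)\le CR^{2+\ep/2}\,2^{-k\zeta}\,.
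\end{equation}

\medskip
{\bf Step~2.} {\it Changing the gauge at each scale.}

For a map $X$, put $A_X(x,y)=\frac12X(x)\wedge X(y)=\frac12\bar X\wedge dX$, where $\bar X=\frac12(X(x)+X(y))$. Since $d(Y\wedge X)=\bar Y\wedge dX+dY\wedge\bar X$, we have the identity
$$A_X-A_Y-\tfrac12\,d(Y\wedge X)=\tfrac12(\bar X-\bar Y)\wedge(dX+dY)\,.$$
Now $A_{X_0}=A$ and $A_{X_m}=0$. With $\phi=\frac12\sum_{k<m}X_{k+1}\wedge X_k$, we get
$$A-d\phi=\frac12\sum_{k<m}(\bar X_k-\bar X_{k+1})\wedge(dX_k+dX_{k+1})\,.$$
Since $\zeta<2$, the estimates \eqref{eq:Xk} give
$$T(\om_{1/2}\cap Q_R)^{1/2}\le CR^{1+\ep/4}\sum_{k\le m}2^{k(1-\zeta/2)}\le CR^{2-\zeta/2+\ep/4}\,.$$
The bound in expectation follows because $T(Q_R)\le CR^4$.
\end{proof}

Let $\phi_z$ be a minimizer for $T(\om_{1/2}\cap Q_{2R}(z))$, and define on $\om_{1/2}$ the function
\begin{equation}\label{eq:uz}
u_z=\eta_{z,R}\,e^{iB\phi_z}\,,
\end{equation}
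which vanishes outside $Q_{2R}(z)$. On an edge $\{x,y\}$ we have
$$|\nabla_Bu_z|\le|d\eta_{z,R}|+B\min\big(\eta_{z,R}(x),\eta_{z,R}(y)\big)\,|A-d\phi_z|\,.$$
Hence
\begin{equation}\label{eq:quz}
q_B(u_z;\om_{1/2})\le2\Capa(z,R)+2B^2\,T\big(\om_{1/2}\cap Q_{2R}(z)\big)\,.
\end{equation}

\subsection{Proof of the upper bound in Theorem~\ref{thm:energy}}
A cluster of diameter at most $R$ which meets $Q_R$ is a component of $\om\cap Q_{2R}$. By translation invariance and Proposition~\ref{prop:gauge},
\begin{equation}\label{eq:small}
\EE_p\Big[\frac{\Eg(\cC)}{|\cC|}\,;\,0\in\om,\ \diam\cC\le R\Big]\le\frac{B^2\,\EE_pT(\om\cap Q_{2R})}{|Q_R|}\le CB^2R^{2-\zeta+\ep}\,.
\end{equation}
We distinguish three cases, according to which length realizes the minimum in \eqref{eq:L}.

\medskip
{\bf Case~1.} {\it $L=\delta^{-4/3}$.}

Take $R=\lceil L^{1+\ep}\rceil$. By \eqref{eq:triv} and (P1), the clusters of larger diameter contribute to \eqref{eq:e2} at most
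$$3B^2\,\EE_p\big[(\diam\cC)^2\,;\,\diam\cC>R\big]=o(B^2)\,.$$
Thus $e\le CB^2L^{2-\zeta+3\ep}$.

\medskip
{\bf Case~2.} {\it $\tau=B^2L^{4-d_w}$.}

Take $R=\lceil L\rceil$ and make the larger clusters normal. By \eqref{eq:triv} and (P2), they contribute at most $\tau L^{-5/48+\ep}=B^2L^{2-\zeta+\ep}$. Thus $e\le CB^2L^{2-\zeta+\ep}$.

\medskip
{\bf Case~3.} {\it $L=B^{-1/2}$.}

Take $R=\lceil L\rceil$. We glue the functions \eqref{eq:uz} with random coefficients and project onto the unit circle. This is a variant of the averaging argument of Hardt, Kinderlehrer and Lin \cite{HKL}. Let $(g_z)_{z\in R\Z^2}$ be independent standard complex Gaussian variables, independent of the network, and set
$$\Psi=\sum_{z\in R\Z^2}g_zu_z\,,\qquad\psi=\Psi/|\Psi|\,.$$
Fix the network and an open edge $\{x,y\}$. The Gaussian variable $\Psi(x)$ has variance at least $1$, and $\nabla_B\Psi(x,y)$ has variance $s=\sum_z|\nabla_Bu_z(x,y)|^2$. So we may write $\nabla_B\Psi(x,y)=c_1\Psi(x)+c_2G$, where $|c_1|^2,|c_2|^2\le s$ and $G$ is a standard complex Gaussian variable independent of $\Psi(x)$. We have
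$$|\nabla_B\psi|\le2\min\Big(1,\frac{|\nabla_B\Psi|}{|\Psi(x)|}\Big)\qquad\text{and}\qquad\PP\big(|G/\Psi(x)|^2>v\big)\le\frac1{1+v}\,.$$
The mean of $|\nabla_B\psi(x,y)|^2$ with respect to $(g_z)$ is therefore at most
$$8s+8s\log(1+1/s)\le8s\,(1+4\log L)+8L^{-4}\,.$$
We sum over the open edges of $Q_n$ and average over the network. The potential term vanishes. By \eqref{eq:quz} and Propositions~\ref{prop:cap} and~\ref{prop:gauge},
$$e\le CL^{-2}\big(L^{-\zeta+\ep}+B^2L^{4-\zeta+\ep}\big)\log L+CL^{-4}\le B^2L^{2-\zeta+2\ep}\,.$$
As $\ep$ is arbitrary, the upper bound is proved in all three cases.\qed

\section{Lower bound on the energy}\label{sec:lb}

\subsection{Lower bound on the kinetic energy}
We say that a circuit {\it surrounds} a box if the box lies in its interior.

\begin{prop}\label{prop:kin}
Let $a>\frac34$ and let $\ep>0$ be small. The following holds w.o.p. as $R\to\infty$, uniformly for $\delta\le R^{-a}$. Suppose that $x$ is connected in $\om_p\cap Q_R$ to a circuit of $\om_p\cap Q_R$ which surrounds a box of radius at least $R^{1-\ep}$. Then, for all $0<B\le(4R)^{-2}$ and all $\psi$,
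$$q_B(\psi;\om_p\cap Q_{2R})\ge B^2R^{4-\zeta-20\ep}\,|\psi(x)|^2\,.$$
\end{prop}
\begin{proof}
Let $\rho=|\nabla_B\psi|$ and $q=q_B(\psi;\om_p\cap Q_{2R})$. Note that $\big|d|\psi|\big|\le\rho$.

\medskip
{\bf Step~1.} {\it Shortening paths.}

Put $r=\lfloor R^{1-3\ep}\rfloor$. Divide a simple path or a circuit of $\om_p\cap Q_R$ into arcs, starting a new arc at the first site $x_{j+1}$ at distance $r$ from the previous starting point $x_j$. Apart from the last one, the arcs have diameter at least $r$, and arcs which are not consecutive are disjoint. By Lemma~\ref{lem:BK}(2), w.o.p. there are at most $R^{7\ep}$ arcs, whatever the path.

We apply Theorem~\ref{thm:res} at the scale $r$ around all sites of $Q_R$. By Lemma~\ref{lem:path}, each arc can be replaced by a path in $\om_p\cap Q_{r^{1+\ep}}(x_j)$ with the same ends and with $\rho$-length at most $r^{(\zeta+\ep)/2}q^{1/2}\le R^{\zeta/2}q^{1/2}$. The resulting walk lies in $\om_p\cap Q_{2R}$ and has $\rho$-length at most
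$$\ell:=R^{\zeta/2+7\ep}q^{1/2}\,.$$
The event on which this construction is possible does not depend on $B$ or $\psi$.

\medskip
{\bf Step~2.} {\it The flux through a circuit.}

Let the given circuit surround $Q_s(v)$, with $R^{1-\ep}\le s\le R$, and let $x_0$ be one of its sites. We apply Step~1 to it, starting from $x_0$. Since $r^{1+\ep}\le s/4$, each replacement takes place in a square disjoint from $Q_{s/2}(v)$. The new closed walk therefore avoids this box and has winding number $\pm1$ around $v$.

Decomposing the walk into simple loops, we find a circuit which surrounds $Q_{s/2}(v)$ and has $\rho$-length at most $\ell$. The area $\mathcal A$ that it encloses satisfies $s^2/2\le\mathcal A\le16R^2$, so $B\mathcal A\le1$. Let $y$ be one of its sites. Transporting $\psi(y)$ once around the circuit gives
$$\frac1\pi Bs^2|\psi(y)|\le|1-e^{iB\mathcal A}|\,|\psi(y)|\le\ell\,.$$
We also apply Step~1 to a path from $x$ to $x_0$, and obtain $|\psi(x)|\le|\psi(y)|+2\ell$. Since $Bs^2\le1$, it follows that
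$$BR^{2-2\ep}|\psi(x)|\le6\ell\,.$$
Squaring this inequality finishes the proof.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:energy}}
Let $R$ be the largest even integer below $L^{1-\ep}$. For large $L$, the definition \eqref{eq:L} gives
$$B\le(4R)^{-2}\,,\qquad\tau\ge B^2R^{4-d_w}\,,\qquad 2R\le\xi(p)\,,\qquad\delta\le R^{-a}\quad\text{with }a=\frac3{4(1-\ep)}\,.$$
By (P1), (P3) and FKG, the following event has probability at least $c>0$. There is an open circuit in $Q_R$ surrounding $Q_{R/2}$, and at least $R^{d_f-\ep}$ sites of $Q_{R/2}$ are connected to $\partial Q_R$. These sites are connected to the circuit in $Q_R$. After decreasing $c$, we may assume that the conclusion of Proposition~\ref{prop:kin} holds as well.

Let $\psi$ be any admissible function. If $|\psi|\le\frac12$ at all these sites, then the potential energy is at least
$$\tfrac14\,\tau R^{d_f-\ep}\ge\tfrac14\,B^2R^{4-\zeta-\ep}\,.$$
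Otherwise the kinetic energy in $Q_{2R}$ is at least $\frac14B^2R^{4-\zeta-20\ep}$. By \eqref{eq:e2},
$$e(p,B,\tau)\ge\frac{\EE_p\,\Eg(\om\cap Q_{2R})}{|Q_{2R}|}\ge c'B^2R^{2-\zeta-20\ep}\,.$$
As $\ep$ is arbitrary, this completes the proof of Theorem~\ref{thm:energy}.\qed

\section{The upper critical field: Proof of Theorem~\ref{thm:Hc2}}\label{sec:Hc2}

In this section $p=\frac12$. A long branch without large loops could support a state of small energy. We first show that such branches are very unlikely.

\subsection{Large clusters have loops everywhere}

\begin{lem}\label{lem:loops}
Let $\ep>0$ be small. The following holds w.o.p. as $R\to\infty$. If $0\leftrightarrow\partial Q_R$, then $0$ is connected in $\om\cap Q_R$ to a circuit of $\om\cap Q_R$ which surrounds a box of radius at least $R^{1-\ep}$.
\end{lem}
\begin{proof}
Let $s=\lceil R^{1-\ep}\rceil$ and $M=\lceil\log R\rceil^2$. For an integer $r\ge R^{1-\ep/2}$, consider the rectangle $\Pi=[r,3r]\times[-Mr,Mr]$ and its axis $I=\{2r\}\times[-(M-1)r,(M-1)r]$. We call $\Pi$ {\it good} if:
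\begin{itemize}
\item[(i)] no open path in $\Pi$ joins $\{|x_2|\le3r\}$ to $\{|x_2|\ge(M-2)r\}$\,;
\item[(ii)] there is no $v\in I$ such that four alternating arms cross $Q_r(v)\setminus Q_{s+2}(v)$\,.
\end{itemize}
By (P1) and (P2), $\Pi$ fails to be good with probability at most
$$Ce^{-cM}+CM\,\frac rs\,\alpha_4(3s,r/2)\le R^{-\ep/10}\,.$$
We call the scale $r$ good if $\Pi$ and its three images under the symmetries generated by $x\mapsto-x$ and $(x_1,x_2)\mapsto(x_2,x_1)$ are good. This event depends only on $Q_{Mr}\setminus Q_{r-1}$. For fixed $J$, the scales $\lceil R^{1-\ep/2}\rceil(2M)^j$, $0\le j<J$, are thus independent, and their rectangles lie in $Q_R$. Since $J$ is arbitrary, w.o.p. there is a good scale $r$ with $Mr\le R$.

An open path from $0$, stopped on $\partial Q_{3r}$, crosses one of the four rectangles in the short direction. Suppose that it is $\Pi$, and let $W$ be the cluster of this crossing in $\om\cap\Pi$. Call a component of $\Pi\setminus W$ {\it outer} if it meets the boundary of $\Pi$. By (i), the boxes $Q_{s+1}(v)$ at the two ends of $I$ lie in outer components. These components are distinct, because $W$ separates them.

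Suppose that $Q_{s+1}(v)$ meets an outer component for every $v\in I$. Moving along $I$, we find $v$ such that $Q_{s+2}(v)$ meets two distinct outer components. The annulus $Q_r(v)\setminus Q_{s+2}(v)$ is then crossed by two paths of $\Pi\setminus W$ which are not connected in $\Pi\setminus W$. By duality, each of the two sectors between them contains a crossing in $W$. These two open crossings are not joined by an open path in the annulus, since such a path would lie in $W$ and meet one of the first two paths. By duality again, there are four alternating arms. This contradicts (ii).

Hence some box $Q_{s+1}(v)$ meets no outer component. By duality, $W$ contains a circuit surrounding $Q_s(v)$.
\end{proof}

\subsection{End of the proof}
Let $R=\lfloor B^{-1/2}/4\rfloor$. Then $4R\le n\le CR^{2/\theta}$. The event $\{0\leftrightarrow\partial Q_n\}$ has probability at least $n^{-1}$, so events which hold w.o.p. as $R\to\infty$ still do so after conditioning on it. By (P2), we have $\cC\subset Q_{n^2}$ with conditional probability tending to $1$.

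\medskip
{\bf Step~1.} {\it Lower bound.}

Every site of $\cC$ is connected to distance $2R$. We apply Lemma~\ref{lem:loops} and Proposition~\ref{prop:kin} around all sites of $Q_{n^2}$. For any function $\psi$ on $\cC$, extended by zero, we obtain
$$|\psi(x)|^2\le CR^{\zeta+20\ep}\,q_B\big(\psi;\cC\cap Q_{2R}(x)\big)\qquad\text{for all }x\in\cC\,.$$
Covering $Q_{2R}(y)$ by boxes of radius $\lfloor R/2\rfloor$ and using (P3), we may also assume that $|\cC\cap Q_{2R}(y)|\le CR^{d_f+\ep}$ for all $y\in\cC$. Summing over $x$ gives
$$\sum_{x\in\cC}|\psi(x)|^2\le CR^{d_w+21\ep}\,q_B(\psi;\cC)\,.$$
Thus $\lambda(B,\cC)\ge cR^{-d_w-21\ep}$.

\medskip
{\bf Step~2.} {\it Upper bound.}

For an integer $s$, let $z=(5s,0)$ and let $F_s$ be the intersection of the following events:
\begin{itemize}
\item an open circuit in $Q_{6s}$ surrounds $Q_{4s}$\,;
\item an open circuit in $Q_{2s}(z)$ surrounds $Q_s(z)$\,;
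\item at least $c\,s^2\alpha_1(0,s)$ sites of $Q_s(z)$ are connected to $\partial Q_{2s}(z)$\,.
\end{itemize}
This event is increasing and depends only on $Q_{7s}\setminus Q_{2s}$. Its probability is bounded below, by (P1), (P3) and FKG. Let $s$ run over the powers of $4$ in $[R^{1-\ep},R/7]$. The events $F_s$ are independent, so one of them occurs with probability tending to $1$. By FKG, this remains true after conditioning on $\{0\leftrightarrow\partial Q_n\}$.

On $F_s$ the two circuits intersect, and the path from $0$ to $\partial Q_n$ meets the first one. Hence $|\cC\cap Q_R|\ge R^{d_f-2\ep}$. The function $u_0$ in \eqref{eq:uz} has modulus one on this set. By \eqref{eq:quz} and Propositions~\ref{prop:cap} and~\ref{prop:gauge}, w.o.p. $q_B(u_0;\cC)\le CR^{-\zeta+\ep}$. Therefore
$$\lambda(B,\cC)\le CR^{-d_w+3\ep}\,.$$
Since $R$ is comparable to $B^{-1/2}$ and $\ep$ is arbitrary, Theorem~\ref{thm:Hc2} follows.\qed

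\end{document}
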